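\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
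\newcommand{\kg}{\mathfrak{g}}
\newcommand{\ku}{\mathfrak{u}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kl}{\mathfrak{l}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\kz}{\mathfrak{z}}
\newcommand{\ksl}{\mathfrak{sl}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\tTr}{\widetilde{\Tr}}

\begin{document}

\title{The equivariant Fried conjecture for noncompact algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hochs and Saratchandran asked when the value at zero of the equivariant Ruelle $\zeta$-function $R^g$ of a flow is the square of equivariant analytic torsion $T_g$. We compute both quantities for proper, cocompact actions by connected real algebraic groups, at undistorted elements $g$ that admit a nondegenerate $g$-periodic flow curve. The flow need not be hyperbolic, and the invariant Riemannian metric is arbitrary. There is an explicit number $\Psi(g)$, determined by the adjoint action of $g$, such that $T_g=1$ if $\Psi(g)=0$, and $2\log T_g=\Psi(g)\log R^g(0)$ otherwise. This identity needs one condition on the flow, which is empty for reductive groups and for Euclidean motion groups. It follows that the equivariant Fried conjecture holds for every nondegenerate flow if the eigenvalues of $\Ad(g)$ lie on the unit circle. In all other cases, $\Psi$ decays exponentially along the powers of $g$.
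\end{abstract}

\tableofcontents

\section{Introduction}

Hochs and Saratchandran \cite{HS23} attached a Ruelle $\zeta$-function $R^g_{\varphi,\nabla^F}$ to a flow $\varphi$ that commutes with a proper, cocompact group action, a flat connection $\nabla^F$ and a group element $g$. They asked for general conditions under which
\begin{equation}\label{eq Fried}
R^g_{\varphi,\nabla^F}(0)=T_g(\nabla^F)^2,
\end{equation}
where $T_g(\nabla^F)$ is equivariant analytic torsion \cite{HS22}. In this paper, we treat this question for connected real algebraic groups, at elements whose powers move points at a linear rate. We find that the two sides of \eqref{eq Fried} differ by an exponent that does not depend on the manifold, the metric, the connection or the flow.

\subsection*{Background and motivation}

For the geodesic flow of a closed hyperbolic manifold, Fried \cite{Fried86} expressed Ray--Singer torsion \cite{RS71} as the value at zero of a $\zeta$-function that counts closed flow curves. He conjectured similar formulas for other flows \cite{Fried87}. Such formulas are known for locally symmetric spaces \cite{MS91,Shen18} and for classes of Anosov flows in low dimensions \cite{DGRS20}. Counterexamples in variable negative curvature were given recently in \cite{BL26}.

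Much less is known about \eqref{eq Fried}, which is Question 2.12 in \cite{HS23}. It was verified there for the line, the circle and the geodesic flow on Euclidean space with an action by a crystallographic group. Hochs and Pirie \cite{HP25} proved it in several cases for suspension flows of isometries, with $g$ in a compact subgroup. It fails for universal covers of hyperbolic manifolds, where $T_g$ was computed by Lott \cite{Lott99}, building on \cite{Fried86}. No general criterion separated these cases.

For noncompact conjugacy classes, it is already a problem whether $T_g(\nabla^F)$ converges and is independent of the Riemannian metric. The general results in \cite{HS22} assume large time decay of heat kernels on differential forms. The explicit computations in \cite{Bismut11,Fried86,Lott99,MS91,Shen18} are for symmetric metrics, where the Laplacian is a Casimir operator. Large time estimates for the related delocalised $\eta$-invariants of reductive groups were obtained in \cite{PPST21}.

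\subsection*{Results}

Let $G$ be the identity component of a unimodular real linear algebraic group, acting properly and cocompactly on an oriented, odd-dimensional manifold $M$. Let $g\in G$ be \emph{undistorted}: the distance from $x$ to $g^mx$ grows linearly in $m$. Consider a $g$-nondegenerate flow with at least one $g$-periodic flow curve. We define a real number $\Psi(g)$ in terms of eigenvalues of $\Ad(g)$; see Definition \ref{def Psi}.

The main result, Theorem \ref{thm main}, states that $T_g(\nabla^F)$ converges for all invariant metrics and does not depend on the metric. It equals $1$ if $\Psi(g)=0$. Otherwise, $R^g_{\varphi,\nabla^F}$ is entire, and
\begin{equation}\label{eq main}
2\log T_g(\nabla^F)=\Psi(g)\,\log R^g_{\varphi,\nabla^F}(0).
\end{equation}
For groups such as Sol, this requires condition \eqref{eq U} on the flow. That condition is empty for reductive groups and for Euclidean motion groups. For these two classes, it is also enough to assume that $g$ lies in no compact subgroup.

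This has the following consequences.
\begin{enumerate}
\item If the eigenvalues of $\Ad(g)$ lie on the unit circle, then $\Psi(g)=1$. So \eqref{eq Fried} holds for all $M$, $\nabla^F$ and $\varphi$. This contains the noncompact examples in which \eqref{eq Fried} was verified in \cite{HS23}.
\item If some eigenvalue lies off the unit circle, then $\Psi(g^m)\to 0$ exponentially. For $G=\SO_0(3,1)$, one always has $\Psi(g)<1$.
\item The equality \eqref{eq main} remains true when the action is restricted to a cocompact lattice containing $g$.
\end{enumerate}

We prove \eqref{eq main} by expressing both sides in terms of the same Euler characteristic. For the Ruelle $\zeta$-function, this comes from the Poincar\'e--Hopf theorem. For torsion, we use Harish-Chandra's descent of orbital integrals to pass to an elliptic complex on a space $\R\times Y$, and deform that complex to a product. The main difficulty is to control large times during the deformation, because the Laplacian need not be invertible and the $g$-trace is not positive. We do this with two chain homotopies. One comes from the factor $\R$. The other comes from the centre of an enveloping algebra, and confines the low spectrum to finitely many discrete series representations.

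We do not treat elements of compact subgroups, a case that includes the classical Fried conjecture. Nor do we treat other distorted elements, such as screw motions along the centre of a Heisenberg group, or flows that are only equivariant for a discrete group.

\section{Preliminaries and the main result}

\subsection{The equivariant Ruelle $\zeta$-function and equivariant analytic torsion}

Throughout, $G$ is the identity component of the group of real points of a linear algebraic group defined over $\R$. We assume that $G$ is unimodular, and write $U$ for its unipotent radical. Lie algebras are denoted by gothic letters, and fixed point sets by superscripts.

Let $G$ act properly and cocompactly on a connected, oriented manifold $M$, with an invariant Riemannian metric. For $X\in\kg$, let $X_M$ be the vector field with flow $\exp(tX)$. Let $F\to M$ be a Hermitian $G$-vector bundle, with an invariant, flat, Hermitian connection $\nabla^F$. Let $u$ be an invariant vector field without zeroes, and $\varphi$ its flow. Fix $g\in G$, with centraliser $Z$, and a nonnegative $\psi\in C_c^\infty(M)$ such that $\int_G\psi(hx)\,dh=1$ for all $x\in M$. In the cases we consider, $Z$ is unimodular.

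A flow curve $\gamma$ is \emph{$g$-periodic}, with period $l\in\R\setminus\{0\}$, if $\gamma(l)=g\gamma(0)$. Flow curves are counted modulo time shifts. Let $P_\gamma$ be the endomorphism of $T_{\gamma(0)}M/\R u$ induced by $\varphi_l\circ g^{-1}$. Let $\rho_g(\gamma)$ be parallel transport in $F$ along $\gamma$ from $\gamma(0)$ to $\gamma(-l)$, followed by $g$. The flow is \emph{$g$-nondegenerate} if all maps $1-P_\gamma$ are invertible. In that case, by Lemma 3.7 in \cite{HS23}, the equivariant Ruelle $\zeta$-function is given by
\begin{multline}\label{eq def R}
\log R^g_{\varphi,\nabla^F}(\sigma)=\\
\lim_{r\to\infty}\int_{G/Z}\sum_{(\gamma,l),\,|l|\le r}\frac{e^{-|l|\sigma}}{|l|}\sgn\det(1-P_\gamma)\tr\rho_g(\gamma)\int_{I_\gamma}\psi(h\gamma(s))\,ds\,d(hZ).
\end{multline}
Here $I_\gamma$ is an interval that parametrises the image of $\gamma$ once.

The $g$-trace of an equivariant operator $T$ with smooth kernel $\kappa$ is
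\[
\Tr_g(T)=\int_{G/Z}\int_M\psi(hx)\tr\bigl(g\kappa(g^{-1}x,x)\bigr)\,dx\,d(hZ).
\]
Let $\Delta_F$ be the Laplacian on $F$-valued forms, and $\sN$ the number operator. Write $\cT_g(t):=\Tr_g((-1)^{\sN}\sN e^{-t\Delta_F})$. Then
\begin{equation}\label{eq def T}
-2\log T_g(\nabla^F):=\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^1t^{s-1}\cT_g(t)\,dt+\int_1^\infty\cT_g(t)\frac{dt}t.
\end{equation}
This is the definition in \cite{HS22} if the $L^2$-kernel of $\Delta_F$ is zero, which is part of the hypotheses of the equivariant Fried conjecture. We take \eqref{eq def T} as the definition in all cases; the proofs do not use that hypothesis. Logarithms of $R^g_{\varphi,\nabla^F}$ and $T_g(\nabla^F)$ always refer to \eqref{eq def R} and \eqref{eq def T}.

\subsection{The main result}

For $h\in G$, let $\ell(h):=\lim_{m\to\infty}\dist(x,h^mx)/m$. This number is independent of $x\in M$, and invariant under conjugation.

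\begin{definition}
The element $g$ is \emph{undistorted} if $\ell(g)>0$. It is \emph{axial} if, in addition, $Z/\langle g\rangle$ is compact. Then we write $v_g:=\vol(Z/\langle g\rangle)$.
\end{definition}

If $g$ is undistorted and the sum in \eqref{eq def R} is nonempty for some $g$-nondegenerate flow, then $g$ is axial; see Lemma \ref{lem curves}.

For $z\in\C$, write $[z]:=z$ if $|z|\le1$, and $[z]:=1/\bar z$ if $|z|\ge1$.

\begin{definition}\label{def Psi}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\Ad(g^{-1})$ on $\ku$ with absolute value different from $1$, together with its eigenvalues on $\kg/\ku$ with absolute value less than $1$, repeated by algebraic multiplicity. For $I\subset\{1,\dots,n\}$, set $z_I:=|\lambda_1\cdots\lambda_n|^{-1/2}\prod_{i\in I}\lambda_i$. We define
\begin{equation}\label{eq Psi}
\Psi(g):=\frac{\sum_I(-1)^{|I|}[z_I]}{\sum_I(-1)^{|I|}z_I}.
\end{equation}
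\end{definition}

The denominator equals $\prod_i|\lambda_i|^{-1/2}(1-\lambda_i)$, and is nonzero. The numerator and the denominator are both real. The reflection $z\mapsto[z]$ occurs in Lott's formula for mapping tori, in Section 2 of \cite{Lott99}.

Let $\ku_g\subset\ku$ be the span of the eigenvectors of $\Ad(g)$ in $\ku$ with positive eigenvalues different from $1$. We will use the following condition on the flow:
\begin{equation}\label{eq U}
u(x)\ne X_M(x)\quad\text{for all $x\in M$ and $X\in\ku_g$.}
\end{equation}
It holds for every flow if $\ku_g=0$, in particular if $G$ is reductive.

\begin{theorem}\label{thm main}
Suppose that $M$ is odd-dimensional and $g$ is axial.
\begin{enumerate}
\item[(a)] The torsion $T_g(\nabla^F)$ converges for every invariant Riemannian metric, and does not depend on this metric.
\item[(b)] If $\Psi(g)=0$, then $T_g(\nabla^F)=1$.
\item[(c)] If $\Psi(g)\ne0$, then for every $g$-nondegenerate flow satisfying \eqref{eq U}, the expression \eqref{eq def R} converges to an entire function, and
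\[
2\log T_g(\nabla^F)=\Psi(g)\log R^g_{\varphi,\nabla^F}(0).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor dichotomy}
Suppose that $M$ is odd-dimensional and $g$ is axial. If all eigenvalues of $\Ad(g)$ lie on the unit circle, then \eqref{eq Fried} holds for every $g$-nondegenerate flow. Otherwise, $\Psi(g^m)$ tends to zero exponentially as $m\to\infty$.
\end{corollary}
\begin{proof}
In the first case, $n=0$ and $\ku_g=0$, so $\Psi(g)=1$ and \eqref{eq U} holds. In the second case $n\ge1$, because the eigenvalues on the reductive algebra $\kg/\ku$ occur in reciprocal pairs. Then
\[
|\Psi(g^m)|\le 2^n\prod_{i=1}^n\bigl||\lambda_i|^{m/2}-|\lambda_i|^{-m/2}\bigr|^{-1}.\qedhere
\]
\end{proof}

\section{Axial elements}

In this section, we attach a cocompact subgroup and an Euler characteristic to an axial element. We then reduce Theorem \ref{thm main} to two fixed point formulas, Theorems \ref{thm Ruelle} and \ref{thm torsion}.

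\subsection{Periodic flow curves}

If $\varphi_l(x)=gx$, then $\varphi_l(g^{-1}hx)=g^{-1}hgx$ for all $h\in G$. Hence
\begin{equation}\label{eq intertwine}
T_x(\varphi_l\circ g^{-1})X_M(x)=(\Ad(g^{-1})X)_M(x)\qquad(X\in\kg).
\end{equation}
We will use the Jordan decomposition $g=k\exp(\xi_h)\exp(\xi_n)$ into commuting factors. Here $k$ lies in a compact subgroup, the matrix $\xi_h\in\kg$ is diagonalisable over $\R$, and $\xi_n\in\kg$ is nilpotent. The group $Z$ is the common centraliser of $k$, $\xi_h$ and $\xi_n$, and has finitely many components.

\begin{lemma}\label{lem curves}
Suppose that $g$ lies in no compact subgroup, that $\varphi$ is $g$-nondegenerate, and that $\gamma$ is a $g$-periodic flow curve.
\begin{enumerate}
\item[(a)] The map $\gamma\colon\R\to M$ is a closed embedding. The identity component $Z^0$ of $Z$ preserves its image, and acts on it by time shifts.
\item[(b)] The group $Z/\langle g\rangle$ is compact.
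\item[(c)] If $G$ is reductive, or $G=\R^m\rtimes K$ with $K$ compact, then $g$ is axial.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $\langle g\rangle$ is infinite and discrete, and $\gamma(t+jl)=g^j\gamma(t)$. So $\gamma$ is proper, and therefore injective. By nondegeneracy and the implicit function theorem, $\gamma(\R)$ is a connected component of the fixed point set of $\varphi_l\circ g^{-1}$. That set is $Z$-invariant, and $Z$ commutes with the flow, so (a) follows. The finite-index subgroup $Z^0\langle g\rangle$ of $Z$ acts properly on $\gamma(\R)$, and $\langle g\rangle$ acts cocompactly. This gives (b).

By the \v{S}varc--Milnor lemma, word length on $G$ is at most $C(1+\dist(x,hx))$. So screw motions without fixed points are undistorted, as are all elements with $\xi_h\neq0$. It remains to exclude the case where $G$ is reductive, $\xi_h=0$ and $\xi_n\ne0$. Then $\xi_n$ lies in a copy of $\ksl_2(\R)$ in the reductive algebra $\kg^k$, on which $\Ad(g)$ is unipotent. Stabilisers are compact, so the image of this copy in $T_{\gamma(0)}M$ has dimension at least two. By \eqref{eq intertwine}, this contradicts nondegeneracy.
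\end{proof}

From now on, $g$ is axial. Then each $g$-periodic flow curve $\gamma$ has a unique period $l_\gamma$.

\begin{lemma}\label{lem unfold}
If $T$ is an equivariant operator with smooth kernel $\kappa$, then
\begin{equation}\label{eq unfold T}
\Tr_g(T)=\frac1{v_g}\int_{\langle g\rangle\backslash M}\tr\bigl(g\kappa(g^{-1}x,x)\bigr)\,dx,
\end{equation}
provided that the right hand side converges absolutely. If $\varphi$ is $g$-nondegenerate, with finitely many $g$-periodic flow curves, then for all $\sigma\in\C$,
\begin{equation}\label{eq unfold R}
\log R^g_{\varphi,\nabla^F}(\sigma)=\frac1{v_g}\sum_\gamma\sgn\det(1-P_\gamma)\tr\rho_g(\gamma)\,e^{-|l_\gamma|\sigma}.
\end{equation}
\end{lemma}
\begin{proof}
For right $Z$-invariant functions, $\int_{G/Z}=v_g^{-1}\int_{G/\langle g\rangle}$. If $\mu$ is a $g$-invariant measure on $M$, and $\Omega$ is a fundamental domain for $\langle g\rangle$ with $|\mu|(\Omega)<\infty$, then
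\[
\int_{G/\langle g\rangle}\int_M\psi(hx)\,d\mu(x)\,d(h\langle g\rangle)=\int_\Omega\int_G\psi(hx)\,dh\,d\mu(x)=\mu(\Omega).
\]
Apply this to $\tr(g\kappa(g^{-1}x,x))\,dx$, and to the measure $ds$ along $\gamma$, for which $\mu(\Omega)=|l_\gamma|$.
\end{proof}

\begin{remark}\label{rem lattice}
The same proof applies to a closed, cocompact, unimodular subgroup $G'<G$ that contains $g$, with $v_g$ replaced by $\vol((Z\cap G')/\langle g\rangle)$. So Theorem \ref{thm main} also holds for the restricted action by $G'$.
\end{remark}

\subsection{A cocompact subgroup}

\begin{lemma}\label{lem seminorm}
The function $p(X):=\ell(\exp X)$ is an $\Ad(G)$-invariant seminorm on $\ku$ that vanishes on $[\ku,\ku]$.
\end{lemma}
\begin{proof}
Invariance and homogeneity are clear. Let $X-X'\in[\ku,\ku]$. By the Baker--Campbell--Hausdorff formula, the component of $\log(e^{-mX}e^{mX'})$ in the $j$th layer of the lower central series is $O(m^{j-1})$. So $e^{-mX}e^{mX'}$ has word length $o(m)$ in $U$ \cite{Guivarch73}, and $p(X)=p(X')$. For arbitrary $X,X'\in\ku$, we then have
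\[
m\,p(X+X')=\ell(e^{mX}e^{mX'})\le\dist(x,e^{mX}x)+\dist(x,e^{mX'}x).
\]
Divide by $m$ and let $m\to\infty$.
\end{proof}

\begin{proposition}\label{prop subgroup}
We can write $g=k\exp(\xi)$ and $Z=Z_c\times A$, where $Z_c$ is compact and contains $k$, and $A=\exp(\R\xi)\cong\R$. There are a connected unipotent subgroup $N<G$ and a connected semisimple subgroup $Q_0<G$, possibly trivial and both normalised by $Z_c$, with the following properties.
\begin{enumerate}
\item[(a)] With $Q:=Q_0Z_c$, the group $G_1=N\rtimes(Q\times A)$ is closed and cocompact in $G$.
\item[(b)] The map $1-\Ad(g)$ is invertible on $\kn$.
\item[(c)] The element $k$ acts on $Q_0$ as conjugation by some $k_0\in Q_0$, whose centraliser in $Q_0$ is compact.
\item[(d)] One of the following two cases occurs.
\begin{itemize}
\item \emph{Hyperbolic type.} The map $\ad(\xi)$ is diagonalisable over $\R$, a Levi factor $L$ of $G$ contains $Z$, and $\kn=\ku\oplus\kl^+$. Here $\kl^+\subset\kl$ is the sum of the eigenspaces of $\ad(\xi)$ with positive eigenvalues.
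\item \emph{Screw type.} We have $\ku=\kn\oplus\R\xi$ and $\kn^k=0$.
\end{itemize}
\end{enumerate}
\end{proposition}
\begin{proof}
Since $Z/\langle g\rangle$ is compact, $Z$ contains no closed copy of $\R^2$. So exactly one of $\xi_h$ and $\xi_n$ is nonzero; call it $\xi$. Then $A$ is central and cocompact in $Z$, so $Z=Z_c\times A$ with $Z_c$ compact. We use Mostow's theorem \cite{Mostow56} that every completely reducible subgroup lies in a Levi factor.

Suppose that $\xi=\xi_h$. Choose $G=U\rtimes L$ with $Z<L$, and set $\kn:=\ku\oplus\kl^+$. Then $\kn\cap\kz=0$, which gives (b). The centraliser of $\xi$ in $L$ is the Levi subgroup of a parabolic subgroup with nilradical $\kl^+$. Let $L'\times A'$ be its Langlands decomposition. We have $A\subset A'\subset Z$, so $A'=A$. The centraliser of $k$ in $L'$ is $Z_c$. Let $Q_0$ be the product of the noncompact simple factors of the identity component of $L'$. It is normal and cocompact in $L'$, so (a) holds.

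The centraliser of a torus in a connected complex reductive group is connected. So $\Ad(k)$ is an inner automorphism of $\kq_0\otimes\C$, and the compact algebra $\kq_0^k$ contains a Cartan subalgebra $\kt_0$ of $\kq_0$. On $\kq_0$, the map $\Ad(k)$ lies in $\exp\ad(\kt_0\otimes\C)$ and has eigenvalues of absolute value $1$. It therefore lies in $\exp\ad(\kt_0)$. This proves (c).

Now suppose that $\xi=\xi_n$. Choose $G=U\rtimes L$ with $Z_c<L$. If $\ku^k=0$, then $\xi\in\kl$. By the Jacobson--Morozov theorem, $\xi$ is then conjugate to $2\xi$, so $\ell(g)=\ell(\exp\xi)=0$. Hence $\ku^k\ne0$, and the nilpotent map $\ad(\xi)$ has nonzero kernel in $\ku^k$. The only nilpotent elements of $\kz$ are multiples of $\xi$, so this kernel is $\R\xi$. It contains the centre of $\ku^k$, so $\xi$ is central in $\ku^k$. We conclude that $\ku^k=\R\xi$.

The centraliser of $k$ in $L$ preserves this line and the seminorm $p$, and $p(\xi)>0$. So it contains $Z_c$ with index at most two, and is compact. In particular, $L$ has compact centre. Let $Q_0$ be the product of the noncompact simple factors of $L$. It is cocompact in $L$, and (c) holds because $L$ is connected.

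The group $Q_0$ preserves a norm on $\ku/\ker p$, so it acts trivially on this space. Averaging over $Z_c$, we find a $Q$-invariant linear function on $\ku$ that vanishes on $\ker p$, but not on $\xi$. Its kernel $\kn$ is an ideal in $\ku$ with $\kn^k=0$, so (b) holds. A $Q$-invariant complement to $\kn$ is a line of $Q$-fixed vectors, and hence equals $\R\xi$. So $G_1=U\rtimes Q$ has the form in (a).
\end{proof}

We write $a_s:=\exp(s\xi)$ and $S:=NA$. By (b) and induction along the lower central series,
\begin{equation}\label{eq commutator}
n\mapsto g^{-1}n^{-1}gn
\end{equation}
is a diffeomorphism of $N$, with constant Jacobian $|\det(1-\Ad(g^{-1}))|_{\kn}|$. Set
\[
\varepsilon_g:=\sgn\det(1-\Ad(g^{-1}))|_{\kn},\qquad\delta:=\tfrac12\tr(\ad(\xi)|_{\kn}).
\]
Adding a number $\lambda\ne1$ on the unit circle to the list $\lambda_1,\dots,\lambda_n$ multiplies the numerator and denominator of \eqref{eq Psi} by $1-\lambda$. So from now on, we take $\lambda_1,\dots,\lambda_n$ to be \emph{all} eigenvalues of $\Ad(g^{-1})$ on $\kn$. Then $z_I=e^\delta\prod_{i\in I}\lambda_i$.

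Let $\bT$ be a maximal torus of $Z_c$, and let $H$ be the compact abelian group topologically generated by $\bT$ and $k$. A nontrivial irreducible real representation of $H$ is either two-dimensional of complex type, or one-dimensional with $k$ acting as $-1$. So for every real representation $\mathcal V$ of $H$,
\begin{equation}\label{eq parity}
(-1)^{\dim\mathcal V}\det(k|_{\mathcal V})=(-1)^{\dim\mathcal V^H}.
\end{equation}

\begin{lemma}\label{lem parity}
If $\dim\kn^H$ is odd, then $\Psi(g)=0$. If it is even, then $\kn^H\subset\ku_g$.
\end{lemma}
\begin{proof}
For the complement $I^c$ of $I$, we have $z_{I^c}=\det(k|_\kn)/z_I$. Hence $[z_{I^c}]=\det(k|_\kn)\overline{[z_I]}$. The numerator of \eqref{eq Psi} is real, so by \eqref{eq parity} it equals $(-1)^{\dim\kn^H}$ times itself. This proves the first claim.

In the screw type case, $\kn^H=0$. In the hyperbolic type case, $\ku^H\subset\ku_g$. So it is enough to show that $\dim\kn^H$ is odd if $(\kl^+)^H\ne0$. The algebra $\kl^H$ is reductive, $\kt$ is central in it, and the centraliser of $\xi$ in it is $\kt\oplus\R\xi$. So if $(\kl^+)^H\ne0$, then $\kl^H\cong\kt\oplus\ksl_2(\R)$ and $\dim(\kl^+)^H=1$. Then $\ku^H$ is a representation of $\ksl_2(\R)$ in which the weight zero does not occur, so it is even-dimensional.
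\end{proof}

\subsection{An Euler characteristic}

Let $K<Q$ be a maximal compact subgroup containing $Z_c$. It is maximal compact in $G_1$. By Abels' theorem \cite{Abels74}, $M=G_1\times_K\Sigma$ for a compact $K$-invariant submanifold $\Sigma\subset M$. Let $Y:=Q\Sigma$. The action defines a diffeomorphism $S\times Y\to M$, and we write $\pi\colon M\to S\backslash M=Y$ for the projection. The group $Q_0$ acts properly and cocompactly on $Y$.

Since $\kq^k$ is the Lie algebra of $Z_c$, the element $k$ fixes no nonzero tangent vector at the base point of the symmetric space $Q/K$. So it fixes only this point, and $Y^k=\Sigma^k$ is compact.

For $X\in\kg$, let $\cL_X$ denote the derivative at $t=0$ of the action by $\exp(tX)$ on sections. Then $\beta(X):=\cL_X+\nabla^F_{X_M}$ is a skew-Hermitian endomorphism of $F$. It is parallel, because $\nabla^F$ is flat and invariant. Together with equivariance, this implies that $\beta$ is a representation of $\kg$ on each fibre.

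\begin{lemma}\label{lem beta}
We have $\beta|_\kn=0$.
\end{lemma}
\begin{proof}
Since $G$ is connected, $\kn=(1-\Ad(g))\kn\subset[\kg,\kg]$. For $X\in\kn$, the element $\beta(X)$ of the compact Lie algebra $\beta(\kg)$ is $\ad$-nilpotent, and hence central. It also lies in the derived algebra, so it is zero.
\end{proof}

The function $\tau(x):=\tr(ke^{\beta(\xi)}|_{F_x})$ on $M^k$ is locally constant. Let $Y_1,\dots,Y_b$ be the components of $Y^k$, and define
\[
\chi_g(M,F):=\sum_{i=1}^b\chi(Y_i)\,\tau(Y_i).
\]

\begin{theorem}\label{thm Ruelle}
Suppose that $\dim M$ is odd and $\dim\kn^H$ is even. Let $\varphi$ be a $g$-nondegenerate flow satisfying \eqref{eq U}. Then $\varphi$ has finitely many $g$-periodic flow curves, and
\[
\log R^g_{\varphi,\nabla^F}(0)=\frac{\varepsilon_g}{v_g}\chi_g(M,F).
\]
\end{theorem}

\begin{theorem}\label{thm torsion}
For every invariant Riemannian metric, there are $c,\eta>0$ such that $\cT_g(t)=O(e^{-c/t})$ as $t\downarrow0$ and $\cT_g(t)=O(t^{-\eta})$ as $t\to\infty$. Furthermore,
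\[
2\log T_g(\nabla^F)=\Psi(g)\frac{\varepsilon_g}{v_g}\chi_g(M,F).
\]
\end{theorem}

Theorem \ref{thm main} follows from these two results, together with Lemmas \ref{lem unfold} and \ref{lem parity}. We prove Theorem \ref{thm Ruelle} in Section \ref{sec Ruelle}, and Theorem \ref{thm torsion} in Sections \ref{sec large t} and \ref{sec torsion}.

\section{The equivariant Ruelle dynamical $\zeta$-function}\label{sec Ruelle}

In this section, we assume the hypotheses of Theorem \ref{thm Ruelle}. The vector field $u$ projects to a $Q$-invariant vector field $\bar u$ on $Y$, which is tangent to the compact manifold $Y^H$.

\begin{lemma}\label{lem bijection}
Every $g$-periodic flow curve is an $A$-orbit in $M^H$. The projection $\pi$ defines a bijection from the set of these curves to the set of zeroes of $\bar u$ in $Y^H$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem curves}, the group $Z^0\langle g\rangle$ acts on a $g$-periodic flow curve by time shifts. Its compact subgroup $H$ must act trivially, and $A$ acts freely. This proves the first claim, and shows that the curve projects to a zero of $\bar u$ in $Y^H$.

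Conversely, let $y\in Y^H$ be a zero of $\bar u$. Then $u(y)=X_M(y)$ for a unique $X=c\xi+X'$ with $X'\in\kn$. By uniqueness, $X'\in\kn^H$. So $c\ne0$, by Lemma \ref{lem parity} and \eqref{eq U}. Every flow curve in $Sy$ is therefore of the form $t\mapsto n\exp(tX)y$, for a unique $n\in N$. Since $ky=y$, this curve is $g$-periodic with period $l$ precisely if $n\exp(lX)=gng^{-1}a_1$. That means that $l=1/c$ and
\[
n^{-1}gng^{-1}=\exp(X/c)a_{-1}\in N.
\]
Because \eqref{eq commutator} is bijective, there is exactly one solution $n$.
\end{proof}

\begin{lemma}\label{lem sign}
Let $\gamma$ be the $g$-periodic flow curve over a zero $y\in Y^H$. Then $y$ is a nondegenerate zero of $\bar u|_{Y^H}$, and
\[
\sgn\det(1-P_\gamma)=\varepsilon_g\ind_y(\bar u|_{Y^H}),\qquad\tr\rho_g(\gamma)=\tau(y).
\]
\end{lemma}
\begin{proof}
Write $x=\gamma(0)$ and $l=l_\gamma$. Let $B$ be the linearisation of $\bar u$ at $y$; it commutes with $H$. Since $\R u(x)=\R\xi_M(x)$, we have an exact sequence
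\[
0\to\kn\to T_xM/\R u(x)\to T_yY\to0.
\]
By \eqref{eq intertwine},
\[
\det(1-P_\gamma)=\det(1-\Ad(g^{-1}))|_\kn\cdot\det(1-e^{lB}k^{-1})|_{T_yY}.
\]
Decompose $T_yY$ into isotypic components for $H$. On a component of complex type, $1-e^{lB}k^{-1}$ is complex linear. On a nontrivial component of real type, it equals $1+e^{lB}$. In both cases its determinant is nonnegative, and hence positive by nondegeneracy. On $T_yY^H$, it equals $1-e^{lB}$. So $B$ is invertible there, and $\det(1-e^{lB})$ has the same sign as $\det(-lB)$.

The element $k$ preserves the orientation of $M$. By \eqref{eq parity}, the number
\[
\dim(T_yM)^H=1+\dim\kn^H+\dim T_yY^H
\]
is odd. So $\dim T_yY^H$ is even, and the sign of $\det(-lB)$ on this space is the index of $\bar u|_{Y^H}$ at $y$.

For $v\in F_x$, the section $s\mapsto a_se^{-s\beta(\xi)}v$ along $s\mapsto a_sx$ is parallel. Hence $\rho_g(\gamma)=ga_{-1}e^{\beta(\xi)}=ke^{\beta(\xi)}$. The points $x$ and $y$ both lie in the connected subset $N^HAy$ of $M^k$, so $\tau(x)=\tau(y)$.
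\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Ruelle}]
The zeroes of $\bar u|_{Y^H}$ are nondegenerate, so there are finitely many. By \eqref{eq unfold R}, the two lemmas above and the Poincar\'e--Hopf theorem,
\[
\log R^g_{\varphi,\nabla^F}(0)=\frac{\varepsilon_g}{v_g}\sum_{i=1}^b\chi(Y_i^{\bT})\tau(Y_i).
\]
A closed manifold with a torus action has the same Euler characteristic as its fixed point set, so $\chi(Y_i^\bT)=\chi(Y_i)$.
\end{proof}

\section{Large time estimates}\label{sec large t}

We now study a class of elliptic complexes on $\R\times Y$. We will see in Section \ref{sec torsion} that it contains the complex of $N$-invariant forms on $M$. The result of this section is Proposition \ref{prop decay}.

\subsection{Model complexes}

Fix a $Q$-invariant Riemannian metric and a smooth, positive, $Q$-invariant density $dy$ on $Y$. Consider the graded $Q$-vector bundles
\[
V:=\Lambda\kn^*\otimes F|_Y,\qquad E:=\Lambda(\R\,ds)\otimes\Lambda T^*Y\otimes V
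\]
over $Y$, where tensor products are graded. Let $\nabla$ be the flat connection on $V$ induced by $\nabla^F$.

\begin{definition}
A \emph{model} is a triple $(\partial,W,h)$. Here $\partial$ and $W$ are commuting, parallel, $Q$-invariant endomorphisms of $V$ of degrees $1$ and $0$, with $\partial^2=0$, and $h$ is a $Q$-invariant Hermitian metric on $E$ for which different degrees are orthogonal. A \emph{path of models} is a smooth family of models indexed by $r\in[0,1]$, along which the characteristic polynomial of $W$ is constant.
\end{definition}

A model defines elliptic complexes on $\R\times Y$ and, for $\nu\in\R$, on $Y$:
\begin{equation}\label{eq model}
d:=\nabla+\partial+ds\wedge\Bigl(\frac{\partial}{\partial s}+W\Bigr),\qquad d_\nu:=\nabla+\partial+ds\wedge(i\nu+W).
\end{equation}
Let $D:=d+d^*$ and $D_\nu:=d_\nu+d_\nu^*$, with adjoints taken with respect to $h$, $ds$ and $dy$. Fourier transformation in $s$ decomposes $D$ into the operators $D_\nu$.

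These operators are elliptic and invariant under cocompact groups. So they are essentially self-adjoint and have finite propagation speed, which for $D_\nu$ is independent of $\nu$. By the argument in \cite{CGT82}, the kernel of $e^{-tD^2}$ and each of its derivatives satisfy a bound
\begin{equation}\label{eq Gauss}
Ct^{-j}e^{-c\dist(\cdot,\cdot)^2/t}
\end{equation}
for $t$ in any bounded interval. Here and below, constants can be chosen uniformly along a path of models.

For invariant operators $T$ with smooth kernels $\kappa$, on $Y$ and on $\R\times Y$ respectively, we define
\begin{align*}
\Tr_k(T)&:=\int_Y\tr\bigl(k\kappa(k^{-1}y,y)\bigr)\,dy,\\
\tTr(T)&:=\int_Y\tr\bigl(k\kappa((-1,k^{-1}y),(0,y))\bigr)\,dy.
\end{align*}

\subsection{Estimates for orbital integrals}

Let $\Xi$ be Harish-Chandra's spherical function on $Q_0$. Let $|q|$ be the distance over which $q\in Q_0$ moves the base point of $Q/K$. For a vector $v$ in a unitary representation of $Q_0$, let $|v|_j$ be its Sobolev norm of order $j$. We use three known facts.
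\begin{enumerate}
\item[(H1)] For large enough $a$,
\[
\int_{Q_0}\Xi(q^{-1}k_0^{-1}q)(1+|q^{-1}k_0^{-1}q|)^{-a}\,dq<\infty.
\]
This is Theorem 6 in \cite{HC66}, as $k_0$ has compact centraliser. We fix such a number $a$.
\item[(H2)] There are $C$ and $j$ such that $|\langle qv,w\rangle|\le C\,\Xi(q)|v|_j|w|_j$ in every multiple of the regular representation \cite{CHH88,Sun09}.
\item[(H3)] For each discrete series representation, there are $C$ and $j$ such that $|\langle qv,w\rangle|\le C\,\Xi(q)(1+|q|)^{-a}|v|_j|w|_j$.
\end{enumerate}
For (H3), recall that $K$-finite matrix coefficients of the discrete series lie in Harish-Chandra's Schwartz space \cite{HC66}. This extends to smooth vectors by the Casselman--Wallach theorem (Chapter 11 of \cite{Wallach92}), and the closed graph theorem gives the estimate. By the Cauchy--Schwarz inequality, (H3) also holds in every multiple of the representation.

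Since $\Xi(q)\ge e^{-C|q|}$, it follows from (H1) that
\begin{equation}\label{eq volume}
\int_Ye^{-a'\dist(k^{-1}y,y)}\,dy<\infty\quad\text{for large $a'$.}
\end{equation}
Consider the algebras of invariant operators, on $Y$ and on $\R\times Y$, whose kernels decay faster than any exponential, together with all derivatives. They contain the heat operators. By \eqref{eq volume} and Fubini's theorem, $\Tr_k$ and $\tTr$ are traces on these algebras. By Fourier inversion, for every $Q$-invariant endomorphism $B$ of $E$,
\begin{equation}\label{eq Fourier}
\tTr(Be^{-tD^2})=\frac1{2\pi}\int_\R e^{-i\nu}\Tr_k(Be^{-tD_\nu^2})\,d\nu.
\end{equation}

The action on $Y$ is proper, so $L^2(Y;E)$ embeds into a multiple of the regular representation of $Q_0$. We call a subspace of $L^2(Y;E)$ \emph{discrete} if it is the sum of the isotypic components of finitely many discrete series representations. (If $Q_0$ is trivial, then the whole space is discrete.) Let $J$ be $1$ plus the Bochner Laplacian of a fixed invariant metric and Hermitian connection on $E$. Write $\|T\|_m:=\|J^mTJ^m\|$.

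\begin{lemma}\label{lem orbital}
Let $\cH\subset L^2(Y;E)$ be a discrete subspace. There are $C$ and $m$ such that, for all $Q$-invariant operators $T$ with $\|T\|_m<\infty$, the kernel $\kappa$ of $T$ satisfies
\[
\int_Y|\kappa(k^{-1}y,y)|\,dy\le
\begin{cases}
C(1+\varrho)^a\|T\|_m&\text{if $T$ has propagation at most $\varrho$;}\\
C\|T\|_m&\text{if the image of $T$ lies in $\cH$.}
\end{cases}
\]
\end{lemma}
\begin{proof}
Write $k=k_0k_1$, where $k_1$ commutes with $Q_0$. Let $\psi_0$ be a cutoff function for the action by $Q_0$ on $Y$. The integral to be estimated equals
\begin{equation}\label{eq orbital}
\int_Y\psi_0(y)\int_{Q_0}|\kappa(q^{-1}k_0^{-1}qk_1^{-1}y,y)|\,dq\,dy.
\end{equation}
For a unit vector $e\in E_y$, let $\delta_e$ be the corresponding Dirac section, and $v_e:=J^{-m}\delta_e$. An element of the enveloping algebra of order at most $j$ commutes with $J$, and maps $\delta_e$ to a distribution of order at most $j$ supported at $y$. So if $m$ is large, then $|v_e|_j$ is bounded for $y$ in any compact set. For $e\in E_y$ and $e'\in E_{y'}$,
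\[
\langle\kappa(qy,y')e',qe\rangle=\langle J^mTJ^mv_{e'},qv_e\rangle.
\]
The operator $J^mTJ^m$ commutes with $Q_0$. So (H2) gives $|\kappa(qy,y')|\le C\,\Xi(q)\|T\|_m$ for $y$ and $y'$ in a compact set.

In the first case, the integrand in \eqref{eq orbital} vanishes unless $|q^{-1}k_0^{-1}q|\le C(1+\varrho)$. In the second case, we may replace $v_e$ by its projection to $\cH$, and (H3) gives an extra factor $(1+|q|)^{-a}$ in the kernel estimate. In both cases, the claim follows from (H1).
\end{proof}

The operator $D_\nu-D_0$ is $\nu$ times a fixed invariant endomorphism. So elliptic estimates give
\begin{equation}\label{eq elliptic}
\|Bf(D_\nu)\|_m\le C(1+|\nu|)^{4m}\sup_{\lambda\in\spec(D_\nu)}(1+|\lambda|)^{4m}|f(\lambda)|.
\end{equation}

\begin{lemma}\label{lem Schwartz}
There is a continuous seminorm $\|\cdot\|_{\mathcal S}$ on the Schwartz space $\mathcal S(\R)$ such that for all $f\in\mathcal S(\R)$ and $\nu\in\R$,
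\[
|\Tr_k(Bf(D_\nu))|\le(1+|\nu|)^{4m}\|f\|_{\mathcal S},
\]
where the integral defining the left hand side converges absolutely.
\end{lemma}
\begin{proof}
Using a partition of unity by integer translates of one function, write $f=\sum_{j\in\Z}f_j$, with $\hat f_j$ supported in $[j-1,j+1]$. Then $f_j(D_\nu)$ has propagation at most $C(1+|j|)$. Apply Lemma \ref{lem orbital} and \eqref{eq elliptic} to each term. The sum $\sum_j(1+|j|)^a\sup_\lambda(1+|\lambda|)^{4m}|f_j(\lambda)|$ is a continuous seminorm of $f$.
\end{proof}

\subsection{The low spectrum}

The next lemma is a quantitative form of Wigner's lemma (Chapter I of \cite{BW00}). For symmetric spaces, the role of the discrete series in $L^2$-cohomology is described in \cite{Borel85}.

\begin{lemma}\label{lem gap}
There is a discrete subspace $\cH\subset L^2(Y;E)$ with the following property. For every path of models and every $\nu_0>0$, there is $\varepsilon>0$ such that the spectral subspace of $D_\nu$ for $[-\varepsilon,\varepsilon]$ lies in $\cH$, for all $r\in[0,1]$ and $|\nu|\le\nu_0$.
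\end{lemma}
\begin{proof}
We may assume that $Q_0$ is nontrivial. For $X\in\kq_0$, let $\iota_X$ be contraction with $-X_Y$. Let $\vartheta(X):=\ad^*(X)\otimes1+1\otimes\beta(X)$, which defines a parallel representation of $\kq_0$ on the fibres of $V$. Cartan's formula reads
\[
d_\nu\iota_X+\iota_Xd_\nu=\cL_X-\vartheta(X).
\]
In particular, both $\cL_X$ and $\vartheta(X)$ commute with $d_\nu$. Define
\[
\Theta(X_1\otimes\dots\otimes X_j):=\sum_{i=1}^j\vartheta(X_1)\cdots\vartheta(X_{i-1})\iota_{X_i}\cL_{X_{i+1}}\cdots\cL_{X_j}.
\]
The anticommutator of this operator with $d_\nu$ is a telescoping sum, equal to $\cL_{X_1}\cdots\cL_{X_j}-\vartheta(X_1)\cdots\vartheta(X_j)$. The map $\Theta$ is $Q_0$-equivariant. By symmetrisation, every element $z$ of the centre $\mathcal Z$ of the enveloping algebra of $\kq_0\otimes\C$ lifts to an invariant tensor. So if $\vartheta(z)=0$, then
\begin{equation}\label{eq Wigner}
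\cL(z)=d_\nu\Theta_z+\Theta_zd_\nu,
\end{equation}
for a $Q_0$-invariant differential operator $\Theta_z$ that does not depend on $\nu$ or the model.

The ideal $\mathcal Z\cap\ker\vartheta$ has finite codimension in the polynomial ring $\mathcal Z$. Its zero set $\Omega$ consists of infinitesimal characters of finite-dimensional representations. Choose finitely many generators $z_i$ of this ideal, including a nonzero polynomial in each separate variable of $\mathcal Z$. Then $\sum_i|z_i|^2$ is a proper function on the space of infinitesimal characters, which vanishes exactly on $\Omega$.

By the Plancherel theorem \cite{HC76}, the regular representation decomposes into discrete series representations and representations unitarily induced from proper cuspidal parabolic subgroups. By Proposition \ref{prop subgroup}(c), $Q_0$ has a compact Cartan subgroup. So every noncompact Cartan subalgebra has a real root (Proposition 6.70 in \cite{Knapp02}). The infinitesimal character of each of the induced representations is therefore imaginary on some coroot. Elements of $\Omega$ take nonzero integer values on all coroots, so these infinitesimal characters stay away from $\Omega$. Furthermore, only finitely many discrete series representations have infinitesimal characters in a given compact set. Let $\cH$ be the discrete subspace defined by those with infinitesimal character in $\Omega$. Then there is $c>0$ such that
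\begin{equation}\label{eq lower}
\sum_i\|\cL(z_i)\omega\|^2\ge c\|\omega\|^2
\end{equation}
for all smooth vectors $\omega\perp\cH$.

Let $\varepsilon\le1$, and let $\Pi$ be the spectral projection of $D_\nu$ for $[-\varepsilon,\varepsilon]$. It commutes with $Q_0$, with $d_\nu$ and with the projection onto $\cH$. We have $\|d_\nu\Pi\|\le\varepsilon$. By cocompactness and elliptic estimates, $\|\Theta_{z_i}\Pi\|\le C$, uniformly in $\varepsilon$, $r$ and $|\nu|\le\nu_0$. If the image of $\Pi$ does not lie in $\cH$, then it contains a nonzero smooth vector $\omega\perp\cH$. By \eqref{eq Wigner},
\[
\|\cL(z_i)\omega\|=\|\Pi d_\nu\Theta_{z_i}\omega+\Pi\Theta_{z_i}d_\nu\omega\|\le2C\varepsilon\|\omega\|.
\]
For small $\varepsilon$, this contradicts \eqref{eq lower}.
\end{proof}

\begin{proposition}\label{prop decay}
Consider a path of models and a smooth path of $Q$-invariant endomorphisms $B$ of $E$. There are $C,c,\eta>0$ such that, uniformly along the path,
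\[
|\tTr(Be^{-tD^2})|\le
\begin{cases}
Ce^{-c/t}&\text{if $0<t\le1$;}\\
Ct^{-\eta}&\text{if $t\ge1$.}
\end{cases}
\]
\end{proposition}
\begin{proof}
The squared distance between $(-1,k^{-1}y)$ and $(0,y)$ is $1+\dist(k^{-1}y,y)^2$. So the first estimate follows from \eqref{eq Gauss} and \eqref{eq volume}.

Let $w(\nu):=\det(i\nu+W)$. This nonzero polynomial is the same on all fibres and along the path. If $w(\nu)\ne0$, let $\Theta_\nu$ be the composition of $(i\nu+W)^{-1}$ and contraction with $\partial/\partial s$. Then $d_\nu\Theta_\nu+\Theta_\nu d_\nu=1$. Hence
\[
\|\omega\|\le\|\Theta_\nu\|\bigl(\|d_\nu\omega\|+\|d_\nu^*\omega\|\bigr)\le\sqrt2\,\|\Theta_\nu\|\,\|D_\nu\omega\|.
\]
By a Neumann series and Cramer's rule, there are $\nu_0,c>0$ such that
\begin{equation}\label{eq bottom}
|D_\nu|\ge c|\nu|\ \text{ if $|\nu|\ge\nu_0$,}\qquad|D_\nu|\ge c|w(\nu)|\ \text{ if $|\nu|\le\nu_0$.}
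\end{equation}

Let $t\ge1$, and let $\phi\in C_c^\infty(-1,1)$ be equal to $1$ on $[-1/2,1/2]$. For $|\nu|\ge\nu_0$, the function $(1-\phi(\lambda/c|\nu|))e^{-t\lambda^2}$ equals $e^{-t\lambda^2}$ on the spectrum of $D_\nu$. Lemma \ref{lem Schwartz} then gives
\[
|\Tr_k(Be^{-tD_\nu^2})|\le Ce^{-c't\nu^2}
\]
for some $c'>0$.

For $|\nu|\le\nu_0$, let $\varepsilon$ be as in Lemma \ref{lem gap}, and write
\[
e^{-t\lambda^2}=\bigl(1-\phi(\lambda/\varepsilon)\bigr)e^{-t\lambda^2}+\phi(\lambda/\varepsilon)e^{-t\lambda^2}.
\]
We apply Lemma \ref{lem Schwartz} to the first term. The second term defines an operator with image in $\cH$, to which we apply Lemma \ref{lem orbital}, \eqref{eq elliptic} and \eqref{eq bottom}. The result is
\[
|\Tr_k(Be^{-tD_\nu^2})|\le Ce^{-c''t}+Ce^{-c^2t|w(\nu)|^2}
\]
for some $c''>0$. Inserting both estimates into \eqref{eq Fourier} gives the claim, with $\eta=1/(2\deg w)$.
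\end{proof}

\section{Equivariant analytic torsion}\label{sec torsion}

Write $\Str(T):=\tTr((-1)^\sN T)$. By Proposition \ref{prop decay}, the integral
\[
\cI(\partial,W,h):=-\int_0^\infty\Str(\sN e^{-tD^2})\frac{dt}t
\]
converges for every model. We relate it to $T_g(\nabla^F)$, and compute it by deforming the model.

\subsection{Descent to $\R\times Y$}

The decomposition $TM|_Y=\R\xi\oplus TY\oplus\kn$ identifies $(\Lambda T^*M\otimes F)|_Y$ with $E$. Let $h$ be the resulting metric on $E$. At the point $na_sy$, the Riemannian density of $M$ equals $e^{-2\delta s}\,dn\,ds\,dy$, for a density $dy$ on $Y$. This density is $Q$-invariant, because $Q$ preserves $dn$, and we use it in the definition of models.

To a section $\tilde\omega$ of $E$ over $\R\times Y$, we assign the $N$-invariant $F$-valued form
\begin{equation}\label{eq identification}
\omega(na_sy):=e^{\delta s}na_s\tilde\omega(s,y).
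\end{equation}
This is an isometry for the density $e^{-2\delta s}ds\,dy$ on $N\backslash M$. By the Maurer--Cartan equations on $S$ and Lemma \ref{lem beta}, it transforms $\nabla^F$ into the operator $d$ in \eqref{eq model}. Here $\partial$ is the Chevalley--Eilenberg differential of $\kn$, and
\begin{equation}\label{eq W}
W=(\ad^*(\xi)+\delta)\otimes1+1\otimes\beta(\xi).
\end{equation}
In the rest of this section, $(\partial,W,h)$ denotes this model.

\begin{lemma}\label{lem descent}
For all $t>0$, the integral defining $\cT_g(t)$ converges absolutely, and
\[
\cT_g(t)=\frac{\varepsilon_g}{v_g}\cdot\frac{\Str(\sN e^{-tD^2})}{\sum_I(-1)^{|I|}z_I}.
\]
\end{lemma}
\begin{proof}
Let $\kappa$ be the kernel of $(-1)^\sN\sN e^{-t\Delta_F}$, and $\tilde\kappa$ the kernel of $(-1)^\sN\sN e^{-tD^2}$. Since $N$ is unimodular, \eqref{eq identification} transforms $(\nabla^F)^*$ into $d^*$. So integration over $N$ maps spatially compactly supported solutions of the wave equation for $\nabla^F+(\nabla^F)^*$ to solutions of the wave equation for $D$. The $L^1$-norms of the former grow at most exponentially in time. Integrating against a Gaussian, we find that integration over $N$ intertwines the two heat operators. This means that
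\begin{equation}\label{eq kernels}
\tilde\kappa((s,y),(0,y'))=e^{-\delta s}a_{-s}\int_N\kappa(a_sy,ny')\,n\,dn.
\end{equation}

The integrand in \eqref{eq unfold T} is $A$-invariant, and $\{0\le s<1\}$ is a fundamental domain for $\langle g\rangle$. So
\[
v_g\cT_g(t)=\int_Y\int_N\tr\bigl(g\kappa(g^{-1}ny,ny)\bigr)\,dn\,dy.
\]
With $n':=g^{-1}n^{-1}gn$, invariance of $\kappa$ shows that this integrand equals $\tr(g\kappa(g^{-1}y,n'y)n')$. The substitution \eqref{eq commutator} and the equality \eqref{eq kernels} now give
\[
v_g\cT_g(t)=\frac{\Str(\sN e^{-tD^2})}{e^\delta|\det(1-\Ad(g^{-1}))|_\kn|}.
\]
The denominator is $\varepsilon_g\sum_I(-1)^{|I|}z_I$.

It remains to check absolute convergence. For all $a'>0$, we have $|\kappa|\le Ce^{-2a'\dist}$. The projection $\pi$ is Lipschitz, so $\dist(g^{-1}y,ny)\ge c\dist(k^{-1}y,y)$. By thickening the orbit $Ny$ to a tube, we see that $\int_Ne^{-a'\dist(x,ny)}dn\le C\int_Me^{-a'\dist(x,x')}dx'$, uniformly in $x\in M$ and $y\in Y$. The last integral is bounded for large $a'$, because $M$ has at most exponential volume growth. Now apply \eqref{eq volume}.
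\end{proof}

\subsection{Deformation to a product}

The computation in the next proof is due to Ray and Singer \cite{RS71}; see also Section 2 of \cite{Lott99}. Proposition \ref{prop decay} is what makes the boundary terms vanish.

\begin{lemma}\label{lem metric}
For every model, the number $\cI$ is independent of the Hermitian metric.
\end{lemma}
\begin{proof}
Join two metrics by a linear path $h_r$, and set $B:=h_r^{-1}\partial_rh_r$. Then $\partial_rd^*=[d^*,B]$. By Duhamel's formula, the trace property and the relation $[\sN,d]=d$,
\[
\begin{split}
\partial_r\Str(\sN e^{-tD^2})&=-t\Str\bigl(d[d^*,B]e^{-tD^2}\bigr)\\
&=-t\Str(BD^2e^{-tD^2})=t\,\partial_t\Str(Be^{-tD^2}).
\end{split}
\]
Divide by $t$, and integrate over $r\in[0,1]$ and $t\in[t_0,1/t_0]$. By Proposition \ref{prop decay}, the boundary terms tend to zero as $t_0\downarrow0$.
\end{proof}

Let $W_0:=W$ in the hyperbolic type case. In the screw type case, where $\delta=0$, let $W_0:=1\otimes\beta(\xi)$.

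\begin{lemma}\label{lem contract}
We have $\cI(\partial,W,h)=\cI(0,W_0,h)$.
\end{lemma}
\begin{proof}
Let $\kn^{(1)}:=\kn$. Define $\kn^{(j+1)}$ as $[\kn,\kn^{(j)}]$ in the hyperbolic type case, and as $[\ku,\kn^{(j)}]$ in the screw type case. Choose complements $\kn_j$ to $\kn^{(j+1)}$ in $\kn^{(j)}$ that are $Q$-invariant, and also $A$-invariant in the hyperbolic type case. For $r\in(0,1]$, let $\Phi_r$ act on $\kn_j$ as multiplication by $r^{3^j}$.

If $i\le j<j'$, then $3^{j'}>3^i+3^j$. So the bracket $\Phi_r[\Phi_r^{-1}\,\cdot\,,\Phi_r^{-1}\,\cdot\,]$ is a polynomial in $r$ that vanishes at $r=0$. The derivation $\Phi_r\ad(\xi)\Phi_r^{-1}$ is constant in the hyperbolic type case, and is a polynomial that vanishes at $r=0$ in the screw type case. These brackets and derivations define a path of models $(\partial_r,W_r,h)$ from $(0,W_0,h)$ to $(\partial,W,h)$.

For $r>0$, the map $\Phi_r$ induces a parallel, $Q$-equivariant isomorphism between $(\partial_r,W_r,h)$ and a model of the form $(\partial,W,h')$. By Lemma \ref{lem metric}, $\cI(\partial_r,W_r,h)$ is constant for $r>0$. It is continuous at $r=0$, by Duhamel's formula, Proposition \ref{prop decay} and dominated convergence.
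\end{proof}

\subsection{The product case}

\begin{lemma}\label{lem index}
Let $V'\to Y$ be a flat $Q$-vector bundle with an invariant Hermitian metric, which need not be parallel. Let $\Delta'$ be the Laplacian on $V'$-valued forms. Then for all $t>0$,
\[
\Tr_k\bigl((-1)^\sN e^{-t\Delta'}\bigr)=\sum_{i=1}^b\chi(Y_i)\tr(k|_{V'|_{Y_i}}).
\]
\end{lemma}
\begin{proof}
The operator $\Delta'$ is the square of an odd operator. That operator differs by an invariant endomorphism from the de Rham operator twisted by an invariant Hermitian connection on $V'$. By Duhamel's formula and the trace property, the left hand side is independent of $t$, and does not change if this endomorphism is scaled to zero. As $t\downarrow0$, the integral outside any neighbourhood of the compact set $Y^k$ tends to zero, by Gaussian bounds and \eqref{eq volume}. The local equivariant index theorem (Chapter 6 of \cite{BGV92}) identifies the remaining limit as the integral over $Y^k$ of the Euler density times $\tr(k|_{V'})$. This trace is locally constant because $V'$ is flat.
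\end{proof}

\begin{proof}[Proof of Theorem \ref{thm torsion}]
The estimates for $\cT_g(t)$ follow from Lemma \ref{lem descent} and Proposition \ref{prop decay}. They imply that $2\log T_g(\nabla^F)=-\int_0^\infty\cT_g(t)\,dt/t$. By Lemmas \ref{lem descent}--\ref{lem contract}, it remains to show that
\begin{equation}\label{eq goal}
\cI(0,W_0,h_0)=\chi_g(M,F)\sum_I(-1)^{|I|}[z_I]
\end{equation}
for one metric $h_0$.

The eigenvalues $\mu$ of $\ad^*(\xi)+\delta$ on $\Lambda^j\kn^*$ are real. Let $\Lambda^j_\mu$ be the generalised eigenspaces. Let $F_\alpha\subset F|_Y$ be the eigenbundle of $\beta(\xi)$ with eigenvalue $i\alpha$. Then $V$ is the direct sum of the flat $Q$-vector bundles $\Lambda^j_\mu\otimes F_\alpha$, on which $W_0=\mu+i\alpha$. Choose an invariant metric on $V$ for which these summands are orthogonal. Choose $h_0$ so that the $L^2$-inner product is the one defined by this metric and the product metric on $\R\times Y$. On each summand,
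\[
D^2=\Delta'-\Bigl(\frac{\partial}{\partial s}+i\alpha\Bigr)^2+\mu^2,
\]
with $\Delta'$ as in Lemma \ref{lem index}. The heat kernel of the last two terms, at $(-1,0)$, is $e^{i\alpha}(4\pi t)^{-1/2}e^{-1/4t-\mu^2t}$.

A form of total degree $p$ that does not contain $ds$, and its product with $ds$, together have weight $(-1)^pp+(-1)^{p+1}(p+1)=-(-1)^p$. By Lemma \ref{lem index} and the equality $\tau=\sum_\alpha e^{i\alpha}\tr(k|_{F_\alpha})$,
\[
-\Str(\sN e^{-tD^2})=\chi_g(M,F)\sum_{j,\mu}(-1)^j\tr(k|_{\Lambda^j_\mu})\frac{e^{-1/4t-\mu^2t}}{\sqrt{4\pi t}}.
\]
Furthermore,
\[
\int_0^\infty\frac{e^{-1/4t-\mu^2t}}{\sqrt{4\pi t}}\frac{dt}t=e^{-|\mu|}.
\]
The numbers $z_I$ with $|I|=j$ are the eigenvalues of $e^\delta\Ad^*(g)$ on $\Lambda^j\kn^*$. These are the numbers $\zeta e^\mu$, where $\zeta$ runs over the eigenvalues of $k$ on $\Lambda^j_\mu$. Since $[\zeta e^\mu]=\zeta e^{-|\mu|}$, we obtain \eqref{eq goal}.
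\end{proof}

\section{Examples}

\subsection{Euclidean motion groups}

Let $G=\R^m\rtimes K$, with $K$ compact and connected. All eigenvalues of the adjoint action lie on the unit circle. Suppose that $g$ has no fixed point in $\R^m$. By Lemma \ref{lem curves} and Corollary \ref{cor dichotomy}, the equality \eqref{eq Fried} holds for every odd-dimensional $M$ and every $g$-nondegenerate flow with a $g$-periodic flow curve. By Remark \ref{rem lattice}, this includes the line, and the geodesic flow treated in Proposition 5.15 in \cite{HS23}.

\begin{remark}
Lemma 5.8 in \cite{HS23} asserts that \eqref{eq def R} diverges for the geodesic flow and the full group $\R^m\rtimes\SO(m)$. In the proof, $G/\R v_0$ is parametrised by pairs $(x',r')\in v_0^\perp\times\SO(m)$, with the product measure. The invariant measure has an extra density $|(v_0,r'v_0)|$ in these coordinates. This cancels the singular factor found there, so the integral converges, in agreement with Lemma \ref{lem unfold}.
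\end{remark}

\subsection{Semisimple groups}

Let $G=\SO_0(2m+1,1)$, and let $g$ be loxodromic, with translation length $\ell$ in hyperbolic space and rotational part $k\in\SO(2m)$. Then $g$ is axial, $\kn^H=0$, and
\[
\Psi(g)=\frac{e^{-m\ell}}{\det(1-e^{-\ell}k)}\sum_{j=0}^{2m}(-1)^je^{-|m-j|\ell}\tr(\Lambda^jk).
\]
If $M$ is hyperbolic space, then $Y$ is a point, and Theorem \ref{thm torsion} reduces to the formula in Section 2 of \cite{Lott99}. If $m=1$ and $k$ is a rotation over an angle $\theta$, then
\begin{equation}\label{eq H3}
\Psi(g)=\frac{e^{-\ell}-\cos\theta}{\cosh\ell-\cos\theta}<1.
\end{equation}
So for $\SO_0(3,1)$, every odd-dimensional $M$ and every $g$-nondegenerate flow, the logarithms of the two sides of \eqref{eq Fried} are equal if and only if $\chi_g(M,F)=0$. Then both are zero.

For $G=\SL_3(\R)$, an element with eigenvalues $e^{a\pm i\theta}$ and $e^{-2a}$, where $a>0$ and $\theta\notin\pi\Z$, is axial. Now $Q_0=\SL_2(\R)$ is noncompact, and $\Psi(g)$ is given by \eqref{eq H3} with $\ell=3a$. The same conclusion holds.

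In these examples, the $L^2$-kernel of $\Delta_F$ is zero for every $M$. Indeed, the homotopy formula \eqref{eq Wigner}, applied to the action by $G$ on $M$, shows that this kernel involves only finitely many infinitesimal characters. These form a set of Plancherel measure zero, because the groups have no discrete series.

\subsection{The group Sol}

Let $G=\R^2\rtimes\R$, where $s\in\R$ acts with eigenvalues $e^{\pm s}$. Let $M=G$, let $F$ be the trivial line bundle, and let $g=(0,\ell)$ with $\ell>0$. Then $Y$ is a point, $\varepsilon_g=-1$ and $\Psi(g)=-2/(e^\ell-1)$. So for every left-invariant metric,
\[
2\log T_g(\nabla^F)=\frac{2}{v_g(e^\ell-1)}.
\]
If the left-invariant vector field $u$ is not tangent to $\R^2$, then $\log R^g_{\varphi,\nabla^F}(0)=-1/v_g$, in agreement with Theorem \ref{thm main}. If $u$ is tangent to $\R^2$, then there are no $g$-periodic flow curves, and $R^g_{\varphi,\nabla^F}=1$. This shows that condition \eqref{eq U} cannot be omitted from that theorem.

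\end{document}
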